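# A proof from the axioms that GLP has nullary unification type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beklemishev proved that the provability logic GLP, with at least two modalities and one variable, has nullary unification type: the formula $[1]p$ has a strictly increasing complete sequence of unifiers. His proof uses the Kripke completeness of an auxiliary logic J and the reduction of GLP to J. We prove the full theorem directly from the axioms, using no completeness theorem. The main step is to go through a derivation and replace each outermost $[1]\psi$ by $\psi\wedge[1]\psi$, and each outermost higher box by $\top$.

## 1. The theorem

Fix $2\le n\le\omega$ and a finite or infinite set of variables containing $p$. The logic $\mathrm{GLP}_n$ has modalities $[i]$ for $i<n$, with $\langle i\rangle=\neg[i]\neg$. Japaridze's logic GLP is $\mathrm{GLP}_\omega$. The axioms are the classical tautologies and

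- (K) $[i](\psi\to\eta)\to([i]\psi\to[i]\eta)$;
- (L) $[i]([i]\psi\to\psi)\to[i]\psi$;
- (P) $\langle i\rangle\psi\to[j]\langle i\rangle\psi$, for $i<j$;
- (M) $[i]\psi\to[j]\psi$, for $i<j$.

The rules are modus ponens and necessitation, $\psi\,/\,[i]\psi$. We write $\vdash$ for provability in $\mathrm{GLP}_n$ and $\Box$ for $[0]$.

A substitution $\sigma$ is a *unifier* of $\varphi$ if $\vdash\sigma(\varphi)$. We write $\sigma\le\tau$ if there is a substitution $\theta$ with $\vdash\sigma(x)\leftrightarrow\theta(\tau(x))$ for every variable $x$. We write $\sigma<\tau$ if $\sigma\le\tau$ and $\tau\not\le\sigma$. A set of unifiers of $\varphi$ is *complete* if every unifier of $\varphi$ is $\le$ one of its members. A logic has *nullary type* if some unifiable formula has no complete set of maximal unifiers.

Following [1], put
$$Q_1(p)=p,\qquad Q_{i+1}(p)=p\vee\Box Q_i(p),\qquad Q^k(p)=\bigwedge_{i=1}^k\bigl(\Box Q_i(p)\to Q_i(p)\bigr).$$
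For $k\ge1$, let $\sigma_k$ send $p$ to $Q^k(p)$ and fix all other variables.

**Theorem** (Beklemishev [1]). *In $\mathrm{GLP}_n$, for every $2\le n\le\omega$:*

*(a) $\sigma$ is a unifier of $[1]p$ if and only if $\sigma\le\sigma_k$ for some $k$;*

*(b) $\sigma_1<\sigma_2<\sigma_3<\cdots$;*

*(c) $[1]p$ is unifiable and has no maximal unifier, so the unification type is nullary.*

## 2. Previous proofs and what is new

The difficulty is to extract information about an arbitrary $\varphi$ from $\vdash[1]\varphi$, given that GLP is Kripke incomplete. I know of two previous arguments, both in [1].

The first [1, §3] passes to a subsystem J of GLP and imports two theorems from [3]: J is complete for finite J-models, and provability in GLP reduces to provability in J. It then attaches a new root to a J-countermodel and checks that the required monotonicity formulas still hold. A later step uses the Kripke completeness of GL. The reduction to J is itself a substantial theorem. It was proved model-theoretically in [3], and later through arithmetical semantics, topological semantics and cut elimination (see [6]).

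The second argument [1, §4] obtains an equivalent complete set of unifiers from the reduction property of free GLP-algebras [4]. The proof of that property uses the same two theorems about J, together with bounded bisimulations.

**What is new** is the proof of the hard direction of Lemma 1 below. A single induction on derivations, with four one-line axiom checks, replaces J, its completeness theorem, the reduction to J and the model construction. A short induction in Lemma 2 also removes the completeness theorem for GL. Nothing is imported beyond routine reasoning in normal modal logic. As a by-product, the same argument proves the reduction property (Section 4).

**Credit.** The formulas $Q^k$ and the statements of both lemmas come from [1]; Lemma 2 goes back to [2, Lemma 2.27]. The easy direction of Lemma 1, which abstracts an argument of Feferman, and the first paragraph of the proof of Lemma 2 follow [1]. Counting failures of reflection along a chain, as in part (b), is a standard idea; [1] credits the resulting bound for GL to Boolos and Artemov. Our translation is a syntactic counterpart of the new root in [1]. Simulating a new root inside derivations is familiar in other logics, from Kleene's slash and from Jeřábek's work on modal Frege systems [5].

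## 3. The proof

A *reflection instance* is a formula $\Box\psi\to\psi$. Say that $\varphi$ *follows from $k$ instances* if there are $\psi_1,\dots,\psi_k$ with
$$\vdash\ \bigwedge_{i=1}^k(\Box\psi_i\to\psi_i)\to\varphi. \tag{1}$$
Redundant instances are allowed, so $k$ can always be increased.

**Lemma 1.** *$\vdash[1]\varphi$ if and only if $\varphi$ follows from finitely many instances.*

*Proof.* ($\Leftarrow$) By (M) we have $\vdash\Box\psi\to[1]\psi$, and by (P) we have $\vdash\neg\Box\psi\to[1]\neg\Box\psi$. Both consequents imply $[1](\Box\psi\to\psi)$, so this formula is a theorem. Hence (1) gives $\vdash[1]\varphi$ by normality of $[1]$.

($\Rightarrow$) Let $S$ be the set of formulas that follow from finitely many instances. It contains all theorems and all reflection instances, and it is closed under modus ponens.

Define a translation $\chi\mapsto\chi^*$ that fixes variables and constants, commutes with the Boolean connectives, and satisfies
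$$([0]\psi)^*=[0]\psi,\qquad([1]\psi)^*=\psi\wedge[1]\psi,\qquad([i]\psi)^*=\top\quad(i\ge2).$$
The formula $\psi$ on the right-hand sides is **not** translated. We show by induction on derivations that
$$\vdash\chi\quad\text{implies}\quad\chi^*\in S. \tag{2}$$

Tautologies translate to tautologies, and the translation commutes with modus ponens. If $[i]\psi$ is obtained by necessitation, then both $\psi$ and $[i]\psi$ are theorems, so $([i]\psi)^*$ is a theorem.

Each of the axioms (K), (L), (P), (M) has a boxed formula as its final consequent. If that box is $[0]$, the axiom is its own translation. If its index is at least $2$, the final consequent becomes $\top$, so the translation is a tautology. If the box is $[1]$, the translations are

- (K) $\bigl((\psi\to\eta)\wedge[1](\psi\to\eta)\bigr)\to\bigl((\psi\wedge[1]\psi)\to(\eta\wedge[1]\eta)\bigr)$;
- (L) $\bigl(([1]\psi\to\psi)\wedge[1]([1]\psi\to\psi)\bigr)\to(\psi\wedge[1]\psi)$;
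- (P) $\langle0\rangle\psi\to(\langle0\rangle\psi\wedge[1]\langle0\rangle\psi)$;
- (M) $[0]\psi\to(\psi\wedge[1]\psi)$.

Each of the first three is a tautological consequence of the untranslated axiom. The fourth is a tautological consequence of the untranslated axiom and the instance $[0]\psi\to\psi$. This proves (2).

If $\vdash[1]\varphi$, then (2) gives $\varphi\wedge[1]\varphi\in S$, so $\varphi\in S$. ∎

The next lemma uses the usual transitivity law
$$\vdash\Box\psi\to\Box(\psi\wedge\Box\psi). \tag{3}$$
To derive it, put $\eta=\psi\wedge\Box\psi$. Then $\vdash\psi\to(\Box\eta\to\eta)$, hence $\vdash\Box\psi\to\Box(\Box\eta\to\eta)$, and (L) gives (3).

**Lemma 2.** *If $\varphi$ follows from $k$ instances, then $\vdash Q_{k+1}(\varphi)$ and $\vdash\varphi\leftrightarrow Q^k(\varphi)$.*

*Proof.* Write $q_i=Q_i(\varphi)$. The formula $\varphi$ tautologically implies every $q_i$, and hence $Q^k(\varphi)$. Since $q_{i+1}=\varphi\vee\Box q_i$, the conjunct $\Box q_i\to q_i$ implies $q_{i+1}\to q_i$. Chaining these implications, $Q^k(\varphi)$ implies $q_{k+1}\to\varphi$. So it suffices to prove $\vdash q_{k+1}$.

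Take $\psi_1,\dots,\psi_k$ as in (1). For $X\subseteq\{1,\dots,k\}$ put
$$A_X=\bigwedge_{i\notin X}(\psi_i\wedge\Box\psi_i).$$
We prove $\vdash A_X\to q_{|X|+1}$ by induction on $|X|$. The $i$-th instance in (1) follows from $\psi_i$, and also from $\neg\Box\psi_i$. Therefore
$$\vdash A_X\to\Bigl(\varphi\vee\bigvee_{i\in X}\Box\psi_i\Bigr). \tag{4}$$
For $X=\varnothing$ this is the claim. Otherwise, for each $i\in X$,
$$\vdash(A_X\wedge\Box\psi_i)\to\Box A_{X\setminus\{i\}}\qquad\text{and}\qquad\vdash\Box A_{X\setminus\{i\}}\to\Box q_{|X|},$$
by (3) and by the induction hypothesis respectively. With (4) this gives $\vdash A_X\to(\varphi\vee\Box q_{|X|})$, which is the claim.

For $X=\{1,\dots,k\}$ we have $A_X=\top$, so $\vdash q_{k+1}$. ∎

**Proof of the Theorem.** For every substitution $\sigma$,
$$\sigma\le\sigma_k\iff\sigma(p)\text{ follows from }k\text{ instances}. \tag{5}$$
Indeed, if $\sigma\le\sigma_k$, then $\sigma(p)$ is equivalent to some $Q^k(\theta(p))$, which is a conjunction of $k$ instances. Conversely, if $\sigma(p)$ follows from $k$ instances, Lemma 2 gives $\vdash\sigma(p)\leftrightarrow\sigma(\sigma_k(p))$. Since $\sigma_k$ fixes the other variables, $\theta=\sigma$ witnesses $\sigma\le\sigma_k$.

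(a) Combine (5) with Lemma 1.

(b) By (5), $\sigma_k\le\sigma_{k+1}$, and it remains to show that $Q^{k+1}(p)$ does not follow from $k$ instances.

Evaluate formulas at the positive integers as follows. Variables are false everywhere. The formula $\Box\psi$ holds at $x$ if and only if $\psi$ holds at every $y<x$. For $j\ge1$, the formula $[j]\psi$ holds everywhere. Every theorem then holds everywhere: (K) for $\Box$ is clear, (L) for $\Box$ is strong induction, all other modal axioms have a true final consequent, and the rules preserve truth everywhere.

An instance $\Box\psi\to\psi$ can fail only at the least point where $\psi$ fails. So a formula that follows from $k$ instances fails at no more than $k$ points. By induction, $Q_i(p)$ holds exactly at the points $x<i$, so $\Box Q_i(p)\to Q_i(p)$ fails at $i$. Thus $Q^{k+1}(p)$ fails at the $k+1$ points $1,\dots,k+1$, as required.

(c) By (a), $\sigma_1$ is a unifier. By (a) and (b), every unifier $\sigma$ satisfies $\sigma\le\sigma_k<\sigma_{k+1}$ for some $k$, and $\sigma_{k+1}$ is a unifier. So $\sigma$ is not maximal. ∎

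## 4. A by-product: the reduction property

This section is not needed for the Theorem. It shows that our argument also proves the result of [4] on which the second argument in [1] rests. We state it in contrapositive form.

**Proposition** (Beklemishev [4]). *Let $m+1<n$, and form the $Q_k$ with $\Box=[m]$. If $\vdash[m]\beta\to[m+1]\alpha$, then $\vdash[m]\beta\to Q_k(\alpha)$ for some $k$.*

*Proof.* Read $\Box$ as $[m]$ throughout, including in the definition of $S$. Lemma 2 and (3) still hold, since their proofs use only normality and (L).

Define $([i]\psi)^*$ to be $[i]\psi$ for $i\le m$, to be $\psi\wedge[i]\psi$ for $i=m+1$, and to be $\top$ for $i>m+1$. Then (2) holds by the same induction. Axioms whose final box has index at most $m$ are unchanged, and those with index above $m+1$ become tautologies. At index $m+1$, the cases (K), (L), (P) are as before. Axiom (M) becomes $[i]\psi\to(\psi\wedge[m+1]\psi)$ with $i\le m$, which follows from (M) and $[m]\psi\to\psi$.

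Apply (2) to the hypothesis. It shows that $\varphi=(\Box\beta\to\alpha)$ lies in $S$. By Lemma 2, $\vdash Q_k(\varphi)$ for some $k$. Since $\vdash\Box\beta\to\Box\Box\beta$, induction on $i$ gives $\vdash(\Box\beta\wedge Q_i(\varphi))\to Q_i(\alpha)$. Take $i=k$. ∎

## References

1. L. D. Beklemishev, On the unification problem for GLP, *Izvestiya: Mathematics* 89:1 (2025); arXiv:2404.04893. Section numbers refer to the arXiv version.
2. L. D. Beklemishev, Reflection principles and provability algebras in formal arithmetic, *Russian Mathematical Surveys* 60:2 (2005), 197–268.
3. L. D. Beklemishev, Kripke semantics for provability logic GLP, *Annals of Pure and Applied Logic* 161 (2010), 756–774.
4. L. D. Beklemishev, On the reduction property for GLP-algebras, *Doklady Mathematics* 95:1 (2017), 50–54; see also arXiv:1606.00290.
5. E. Jeřábek, Frege systems for extensible modal logics, *Annals of Pure and Applied Logic* 142 (2006), 366–379.
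6. D. Shamkanov, Nested sequents for provability logic GLP, arXiv:1410.6652.
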